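\documentclass[a4paper,fleqn]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\round}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\exptime}{\textsc{ExpTime}}
\newcommand{\pspace}{\textsc{PSpace}}

\title{Local Certificates for Resilience in Pushdown Safety Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The resilience of a vertex in a safety game is the number of disturbances it takes to defeat the best controller. Neider, Totzke, and Zimmermann showed that the resilience of the initial vertex, and a strategy attaining it, can be computed in triply-exponential time for pushdown games. For one-counter games, they compute the value in polynomial space and a strategy in doubly-exponential time.

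We give a short, elementary proof of these results. It describes resilience as the greatest solution of a system of local inequalities, and bounds the finite values by the pigeonhole principle. The proof also saves one exponential in both time bounds, and shows that comparing the resilience to a binary threshold is \exptime-complete for pushdown games.
\end{abstract}

\section{Introduction}

In reactive synthesis, a controller is obtained as a winning strategy in an infinite game against its environment. Dallal, Neider, and Tabuada~\cite{DNT16} added \emph{disturbances} to such games: rare events that replace the move chosen by the controller with another one. The aim is then to find a strategy that survives as many of them as possible. The \emph{resilience} of a vertex~\cite{NWZ20} measures how many that is.

In a finite arena, the finite resilience values are bounded by the number of vertices, and a fixed-point iteration finds them all. Recursive programs, however, lead to pushdown arenas, where a single game can exhibit every finite value. Neider, Totzke, and Zimmermann~\cite{NTZ20} showed that safety games on these arenas can be handled nevertheless. Their main result has two parts.
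\begin{itemize}
\item For pushdown safety games, the resilience of the initial vertex and a strategy attaining it from that vertex can be computed in triply-exponential time.
\item For one-counter safety games, the value can be computed in polynomial space and a strategy in doubly-exponential time. The associated decision problems are \pspace-complete.
\end{itemize}

Their proof hands the disturbances to the opponent and solves the resulting games with the algorithms of Walukiewicz~\cite{Wal01} and Serre~\cite{Ser06}. Finite values are bounded with a theorem of Fridman and Zimmermann~\cite{FZ12} on the stack height of winning strategies. To reach polynomial space, a winning strategy of the opponent is made positional, and its stack height is then reduced by a hill-cutting argument that keeps track of disturbances.

\subsection*{Our Contributions}

We prove both parts without any of these steps. The idea is to certify that the resilience is \emph{large}. A certificate that it is small has to show that the opponent eventually reaches an unsafe vertex. A certificate that it is large is merely an invariant, so it can be checked locally and may repeat itself forever along the stack.

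After fixing notation in Section~\ref{sec:prelims}, we need three lemmas. In Section~\ref{sec:infinite}, we show that resilience is the greatest labeling of the vertices that satisfies three local conditions. In Section~\ref{sec:windows}, we cut such labelings into overlapping pieces of bounded size, called windows, and glue them together again. In Section~\ref{sec:pushdown}, we bound the finite resilience of the initial vertex: if it is too large, then some smaller number is not the resilience of any vertex of low stack height, and this gap stops any number of disturbances.

These lemmas yield one algorithm for both classes of games. It computes the value and a strategy in \emph{doubly}-exponential time for pushdown games (Theorem~\ref{thm:pushdown}). For one-counter games, it gives the value in polynomial space and a strategy in \emph{singly}-exponential time (Theorem~\ref{thm:counter} in Section~\ref{sec:counter}). It also determines the complexity of deciding whether the resilience is at least a given binary number, which was left open in~\cite{NTZ20}. The only external result used for the upper bounds is Savitch's theorem. The lower bounds are inherited from games without disturbances, as in~\cite{NTZ20}.

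\subsection*{Related Work}

The closest work is~\cite{NTZ20}, and we are not aware of another proof of its main result. Theorem~\ref{thm:positional} below is from that paper, where it is proved by iterating attractors. The plan of first bounding the finite values is also taken from there, as is the idea of checking a labeling one counter value at a time. The labelings checked there, called strategy graphs, are finite witnesses for the opponent.

Our certificates are progress measures of the kind used for energy games~\cite{BCDGR11}. Guessing a locally consistent annotation is Vardi's method for eliminating two-way movement from automata~\cite{Var89,Var98}. It was applied to pushdown systems by Kupferman and Vardi~\cite{KV00} and to one-counter games by Serre~\cite{Ser06}, and it yields strategies given by finite automata (see also~\cite{CH14}). Section~\ref{sec:windows} is an elementary instance of this method, with numbers as annotations. The gap argument adapts the reason why finite resilience values are small in finite arenas~\cite{DNT16,NWZ20}. Our contribution is the observation that this combination suffices.

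Carayol and Hague~\cite{CH18} minimize the number of moves in pushdown reachability games in doubly-exponential time. There, every move is counted, whereas here only disturbances are. Resilience in stochastic games has recently been studied by Grover et al.~\cite{GZC26}.

\section{Preliminaries}
\label{sec:prelims}

We work with the model of~\cite{NTZ20}. We abbreviate the ordinal $\omega+1$ by $\infty$ and let $\infty-1=\infty$.

\subsection{Safety Games with Disturbances}

A \emph{safety game} $\game=(V,V_0,V_1,E,D,F)$ has a countable set $V$ of vertices, partitioned into those of Player~$0$ and Player~$1$, standard edges $E\subseteq V\times V$, disturbance edges $D\subseteq V_0\times V$, and unsafe vertices $F\subseteq V$. The \emph{successors} of $v$ are the vertices $v'$ with $(v,v')\in E$. Each vertex must have at least one, and $\game$ is \emph{finitely branching} if each has finitely many.

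A \emph{play} is an infinite sequence $v_0v_1v_2\cdots$ in which every step is marked either as a standard move, along an edge in $E$, or as a \emph{disturbance}, along an edge in $D$. It is \emph{safe} if it avoids $F$. A \emph{strategy} (always for Player~$0$) is a function $\sigma$ that maps every $v_0\cdots v_j\in V^*V_0$ to a successor of $v_j$. It is \emph{positional} if this successor depends only on $v_j$. A play is \emph{consistent} with $\sigma$ if $v_{j+1}=\sigma(v_0\cdots v_j)$ for every standard move from a vertex $v_j\in V_0$.

\subsection{Pushdown Games}

A \emph{pushdown safety game} is given by a finite set $Q=Q_0\uplus Q_1$ of states, an initial state $q_I$, a set of unsafe states, a finite nonempty stack alphabet $\Gamma$, a bottom symbol $\bot\notin\Gamma$, and sets of standard and disturbance transitions. A transition has the form $(q,A,q',u)$ with $A\in\Gamma$ and $u\in\Gamma^{\le2}$, or the form $(q,\bot,q',u\bot)$ with $u\in\Gamma^{\le1}$. Disturbance transitions require $q\in Q_0$, and some standard transition must exist for every state and top symbol.

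The vertices are the pairs $(q,\gamma)$ of a state and a \emph{stack content} $\gamma\in\Gamma^*\bot$, whose top is on the left. The \emph{height} of $\gamma$, and of $(q,\gamma)$, is $|\gamma|-1$. The state determines who owns a vertex and whether it is unsafe. Each transition induces edges of its own kind, by changing the state and replacing the top symbol with its last component. Thus, the game is finitely branching, and each edge changes the height by at most one. The \emph{initial vertex} is $v_I=(q_I,\bot)$, and the size of the game is $|Q|+|\Gamma|$. A \emph{one-counter safety game} is one with $|\Gamma|=1$.

Our algorithms output \emph{regular} strategies. Such a strategy consists of a deterministic finite automaton, which reads the stack below the top symbol from the bottom up, and a table. The table selects a transition from the state reached by the automaton, the state of the game, and the top symbol. Keeping the run of the automaton on a stack turns this into a pushdown transducer.

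\subsection{Resilient Strategies}

For an ordinal $\alpha\le\infty$, a strategy is \emph{$\alpha$-resilient} from $v$ if all plays from $v$ that are consistent with it and have fewer than $\alpha$ disturbances are safe. For $\alpha=\infty$, this includes plays with infinitely many disturbances. Every strategy is $0$-resilient, and $\alpha$-resilience implies $\beta$-resilience for all $\beta<\alpha$. The \emph{resilience} of $v$ is
\[
r(v)=\sup\set{\alpha\le\infty\mid\text{some strategy is $\alpha$-resilient from $v$}}.
\]
A strategy is \emph{optimally resilient} if it is $r(v)$-resilient from every $v$.

\section{Resilience in Infinite Safety Games}
\label{sec:infinite}

A labeling $\ell\colon V\to\nats\cup\set{\infty}$ is \emph{valid at} a vertex $v$ if the following conditions hold.
\begin{enumerate}
\item[(C1)] If $v\in F$, then $\ell(v)=0$.
\item[(C2)] We have $\ell(v')\ge\ell(v)$ for some successor $v'$ of $v$ if $v\in V_0$, and for all successors $v'$ of $v$ if $v\in V_1$.
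\item[(C3)] We have $\ell(v')\ge\ell(v)-1$ for all $(v,v')\in D$.
\end{enumerate}
A \emph{certificate} is a labeling that is valid at every vertex. A positional strategy $\sigma$ \emph{follows} $\ell$ if $\ell(\sigma(v))\ge\ell(v)$ for all $v\in V_0$. By (C2), every certificate is followed by some strategy.

\begin{lemma}
\label{lem:certificates}
Let $\game$ be a finitely branching safety game.
\begin{enumerate}
\item A strategy following a certificate $\ell$ is $\ell(v)$-resilient from every vertex $v$. In particular, $\ell\le r$.
\item The function $r$ does not take the value $\omega$, and it is a certificate.
\end{enumerate}
\end{lemma}

\begin{proof}
1.) Along a consistent play from $v$, a standard move does not decrease the label, and a disturbance decreases it by at most one. So the labels stay positive if $\ell(v)$ is finite and there are fewer than $\ell(v)$ disturbances. If $\ell(v)=\infty$, then all labels are $\infty$. In both cases, the play is safe by (C1).

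2.) Let $s(v)$ be the largest $k\in\nats$ for which there is a $k$-resilient strategy from $v$, and let $s(v)=\infty$ if there is no largest one. We show that $s$ is a certificate. Condition (C1) holds, as no play from $F$ is safe. For the other two, let $\sigma$ be $k$-resilient from $v$, where $1\le k<\omega$, and define $\sigma'(w)=\sigma(vw)$. Prefixing plays with a step from $v$ shows that $\sigma'$ is
\begin{itemize}
\item $k$-resilient from $\sigma(v)$ if $v\in V_0$, and from every successor of $v$ if $v\in V_1$, and
\item $(k-1)$-resilient from every $v'$ with $(v,v')\in D$.
\end{itemize}
This gives (C2) and (C3). For (C2) with $v\in V_0$ and $s(v)=\infty$, note that one of the finitely many successors of $v$ must serve for infinitely many $k$.

If $s(v)$ is finite, then $r(v)=s(v)$ by definition. Otherwise, Item~1 applied to $s$ yields $r(v)=\infty$. Hence, $r=s$.
\end{proof}

Taking a strategy that follows $r$, we obtain the existence of optimal strategies.

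\begin{theorem}[\cite{NTZ20}]
\label{thm:positional}
Every finitely branching safety game has a positional optimally resilient strategy.
\end{theorem}

\section{Characterizing Resilience Values via Windows}
\label{sec:windows}

From now on, fix a pushdown safety game. To work with finitely many labels, we round down. For $k\in\nats$, let $L_k=\set{0,\dots,k,\infty}$, let $\round{a}{k}=\min(a,k)$ for $a\in\nats$, and let $\round{\infty}{k}=\infty$. Rounding is monotone, fixes $0$, and preserves inequalities of the form $a'\ge a-1$. Hence, $\round{r}{k}$ is a certificate with values in $L_k$.

A \emph{$k$-window} is a labeling of the vertices of height at most two by elements of $L_k$. There are
\[
m=|Q|\cdot(1+|\Gamma|+|\Gamma|^2)
\]
such vertices, and therefore $(k+2)^m$ many $k$-windows. A window contains all labels needed to check validity at the vertices of height zero and one. We call it \emph{initial} if it is valid at all vertices of height zero, and \emph{legal} if it is valid at all vertices of height one. For $A\in\Gamma$, a window $y$ is an \emph{$A$-child} of a window $x$ if
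\[
y(q,u\bot)=x(q,uA\bot)\qquad\text{for all $q\in Q$ and $u\in\Gamma^{\le1}$.}
\]

A labeling $\ell\colon V\to L_k$ has a window $\ell_\gamma$ at every stack content $\gamma$, given by $\ell_\gamma(q,u\bot)=\ell(q,u\gamma)$ for $u\in\Gamma^{\le2}$. Clearly, $\ell_{A\gamma}$ is an $A$-child of $\ell_\gamma$. The edges leaving $(q,A\gamma)$ do not inspect or change $\gamma$, so $\ell$ is valid at $(q,A\gamma)$ if and only if $\ell_\gamma$ is valid at $(q,A\bot)$. In particular,
\begin{equation}
\label{eq:local}
\text{$\ell$ is a certificate if and only if $\ell_\bot$ is initial and every $\ell_\gamma$ is legal.}
\end{equation}

A set of legal $k$-windows is \emph{closed} if each of its members has an $A$-child in the set, for every $A\in\Gamma$. Unions of closed sets are closed, so there is a largest closed set, which we denote by $X_k$.

\begin{lemma}
\label{lem:windows}
For every $k\in\nats$, we have
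\[
\round{r(v_I)}{k}=\max\set{x(v_I)\mid x\in X_k\text{ is initial}}.
\]
Given $X_k$, a regular strategy that is $\round{r(v_I)}{k}$-resilient from $v_I$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\ell=\round{r}{k}$. By~\eqref{eq:local}, the windows $\ell_\gamma$ form a closed set and $\ell_\bot$ is initial. So the maximum exists and is at least $\ell_\bot(v_I)=\round{r(v_I)}{k}$.

Conversely, let $x\in X_k$ be an initial window attaining the maximum. For each $y\in X_k$ and $A\in\Gamma$, pick an $A$-child $\delta(y,A)\in X_k$ of $y$. Define
\[
x_\bot=x,\qquad x_{A\gamma}=\delta(x_\gamma,A),\qquad \ell(q,\gamma)=x_\gamma(q,\bot).
\]
Then $x_\gamma(q,u\bot)=\ell(q,u\gamma)$ for all $q$, all $\gamma$, and all $u\in\Gamma^{\le2}$. This holds by definition for empty $u$, and the induction step is
\[
x_\gamma(q,uA\bot)=x_{A\gamma}(q,u\bot)=\ell(q,uA\gamma).
\]
Thus, $\ell_\gamma=x_\gamma$ for all $\gamma$, and $\ell$ is a certificate by~\eqref{eq:local}. Lemma~\ref{lem:certificates} yields $x(v_I)=\ell(v_I)\le r(v_I)$. As $x(v_I)\in L_k$, we conclude $x(v_I)\le\round{r(v_I)}{k}$.

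Finally, the automaton with states $X_k$, initial state $x$, and transition function $\delta$ computes $x_\gamma$ from $\gamma$. At $(q,A\gamma)\in V_0$, let Player~$0$ use a transition that witnesses (C2) for $x_\gamma$ at $(q,A\bot)$. At $(q,\bot)\in V_0$, let her use one that witnesses (C2) for $x$ at $(q,\bot)$. This regular strategy follows $\ell$, so it is $x(v_I)$-resilient from $v_I$.
\end{proof}

\section{Resilience in Pushdown Safety Games}
\label{sec:pushdown}

It remains to find a $k$ for which rounding does not change $r(v_I)$. Let $h=2^m$ be the number of $0$-windows, and let $b$ be the number of vertices of height at most $h+2$. We have $b\le|Q|\cdot(h+3)\cdot|\Gamma|^{h+2}$.

\begin{lemma}
\label{lem:gap}
If $r(v_I)>b$, then $r(v_I)=\infty$. In other words, $\round{r(v_I)}{b}=r(v_I)$.
\end{lemma}

\begin{proof}
One of the $b+1$ numbers $0,\dots,b$, say $g$, is not the resilience of any vertex of height at most $h+2$. Define
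\[
\ell(v)=\begin{cases}\infty&\text{if $r(v)>g$,}\\ 0&\text{otherwise.}\end{cases}
\]
Then $\ell(v_I)=\infty$, and $\ell$ inherits (C1) and (C2) from $r$. It also satisfies (C3) at every $v$ of height at most $h+1$: if $r(v)>g$ and $(v,v')\in D$, then $r(v')\ge g$, and $r(v')\ne g$ by the choice of $g$. Hence, $\ell_\bot$ is initial, and $\ell_\gamma$ is legal for every $\gamma$ of height at most $h$.

Let $Y_i$ be the set of windows $\ell_\gamma$ with $\gamma$ of height at most $i$. The $h+1$ sets $Y_0\subseteq\dots\subseteq Y_h$ are nonempty, and there are only $h$ many $0$-windows. So $Y_i=Y_{i+1}$ for some $i<h$. Every member of $Y_i$ has an $A$-child in $Y_{i+1}$ for each $A$, so $Y_i$ is closed. Thus, $\ell_\bot\in X_0$, and Lemma~\ref{lem:windows} with $k=0$ yields $r(v_I)=\infty$.
\end{proof}

Algorithm~\ref{alg:main} evaluates the formula of Lemma~\ref{lem:windows}. Its loop never removes a member of $X_k$ and ends with a closed set, so it computes $X_k$. The running time is polynomial in the number $(k+2)^m$ of $k$-windows.

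\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE $X\gets$ the set of legal $k$-windows
\WHILE{there are $x\in X$ and $A\in\Gamma$ such that $x$ has no $A$-child in $X$}
\STATE remove $x$ from $X$
\ENDWHILE
\RETURN $\max\set{x(v_I)\mid x\in X\text{ is initial}}$
\end{algorithmic}
\caption{Computing $\round{r(v_I)}{k}$ for a pushdown safety game and $k\in\nats$.}
\label{alg:main}
\end{algorithm}

\begin{theorem}
\label{thm:pushdown}
Given a pushdown safety game, $r(v_I)$ and a strategy that is $r(v_I)$-resilient from $v_I$ can be computed in doubly-exponential time. Deciding whether $r(v_I)\ge k$, for $k\in\nats$ given in binary, is \exptime-complete.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} with $k=b$. By Lemmas~\ref{lem:windows} and~\ref{lem:gap}, this yields the value and the strategy. The time bound holds since $(b+2)^m\in2^{2^{\bigo(m)}}$ and $m$ is polynomial in the size of the game.

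For the decision problem, note that $r(v_I)\ge k$ if and only if $\round{r(v_I)}{k}\ge k$, and that $(k+2)^m$ is exponential in the size of the input. For $k=1$ and $D=\emptyset$, the problem asks whether Player~$0$ wins a classical pushdown safety game from $v_I$, which is \exptime-hard~\cite{Wal01}.
\end{proof}

\section{Resilience in One-counter Safety Games}
\label{sec:counter}

With a single stack symbol, membership in $X_b$ is just a question about paths in a graph.

\begin{theorem}
\label{thm:counter}
Given a one-counter safety game, $r(v_I)$ can be computed in polynomial space, and a strategy that is $r(v_I)$-resilient from $v_I$ can be computed in exponential time. Deciding whether $r(v_I)\ge k$, for $k\in\nats$ given in binary or $k=\infty$, is \pspace-complete.
\end{theorem}

\begin{proof}
Let $\Gamma=\set{A}$. Now $m=3|Q|$ and $b=|Q|\cdot(2^{3|Q|}+3)$. Hence, a $b$-window can be stored in $\bigo(|Q|^2)$ bits, and the number $N$ of $b$-windows is exponential. So Algorithm~\ref{alg:main} with $k=b$ and Lemma~\ref{lem:windows} yield the strategy in exponential time.

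A window $x$ belongs to $X_b$ if and only if there is a sequence $x=x_0,x_1,\dots,x_N$ of legal $b$-windows in which each $x_{i+1}$ is an $A$-child of $x_i$. Indeed, if $x\in X_b$, such a sequence exists inside $X_b$. Conversely, such a sequence has a repetition $x_i=x_j$ with $i<j$, and then $\set{x_0,\dots,x_{j-1}}$ is closed.

The sequence can be guessed while storing only two windows and a binary counter. Since nondeterministic and deterministic polynomial space coincide~\cite{Sav70}, membership in $X_b$ is decidable in polynomial space. We enumerate the initial $b$-windows and return the largest value $x(v_I)$ among those in $X_b$. By Lemmas~\ref{lem:windows} and~\ref{lem:gap}, this is $r(v_I)$.

For the lower bound, we use that emptiness of alternating finite automata over a one-letter alphabet is \pspace-hard~\cite{JS07}. Given such an automaton, let Player~$1$ push any number $n$ of symbols; pushing forever is safe. Then the players evaluate the automaton on the word of length $n$, popping one symbol per letter. Player~$1$ resolves disjunctions and Player~$0$ resolves conjunctions. At the bottom of the stack, accepting states lead to $F$ and the others to a safe sink. There are no disturbances, so $r(v_I)=\infty$ if the language is empty, and $r(v_I)=0$ otherwise.
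\end{proof}

As in~\cite{NTZ20}, the theorems are stated for the initial vertex. They extend to other vertices as follows.

\begin{remark}
To compute $r(q,\gamma)$, add $|\gamma|$ fresh safe states without disturbances that build $\gamma$ from the empty stack and then enter $q$, and make the first of them initial. The bounds above then hold with $|\gamma|$ added to the size of the input. Comparing the values of the successors of a given vertex yields the move of a strategy that follows $r$, and hence is optimally resilient from all vertices.
\end{remark}

\section{Conclusion}

We have derived the main result of Neider, Totzke, and Zimmermann from a local description of resilience, a gluing lemma for windows, and a pigeonhole argument. The proof does not reason about strategies of Player~$1$ and does not call an algorithm for pushdown games.

Two questions from~\cite{NTZ20} remain open. For pushdown games, the exact value is now known to be computable in doubly-exponential time, but the lower bound is still \exptime-hardness. Also, our argument is specific to safety: for reachability or parity conditions, a certificate for Player~$0$ has to guarantee progress, which the conditions (C1)--(C3) do not express.

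\end{document}
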